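\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1*}{Theorem 1}
\newtheorem*{thm2*}{Theorem 2}
\newtheorem*{thm3*}{Theorem 3}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\wt}{\widetilde}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Equivalent non-concordant spheres for every nontrivial fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every closed, oriented, non-simply connected $4$-manifold $M$, the manifold $M\cs\sss$ contains infinitely many homotopic $2$-spheres that are related by diffeomorphisms acting trivially on homology, yet are pairwise \emph{not} topologically concordant. By contrast, a diffeomorphism homotopic to the identity never changes the concordance class of a sphere. For finite fundamental groups, we also determine exactly which homotopy classes of spheres contain a bounded number of concordance classes under stabilization.
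\end{abstract}

\maketitle

\parskip 2pt
\setcounter{section}{-1}

\section{Introduction and Motivation}

Gabai's 4D Lightbulb Theorem \cite{gabai} turns a homotopy between embedded $2$-spheres in an orientable $4$-manifold $X$ into an isotopy, under two hypotheses. The spheres must share a \bit{dual}, an embedded sphere of square zero meeting each of them transversally once, and $\pi_1(X)$ must have no element of order two. Schwartz \cite{schwartz} showed that the second hypothesis is needed. Following her, call two spheres \bit{equivalent} if one is carried to the other by an orientation preserving diffeomorphism of $X$ that fixes $\partial X$ pointwise and acts as the identity on $H_2(X;\Z)$. Her main theorem gives infinitely many $4$-manifolds with fundamental group $\Z_2$, each containing a pair of equivalent, homotopic spheres that are not topologically concordant.

Schneiderman and Teichner \cite{st} then classified spheres with a common dual by the Freedman--Quinn invariant \cite{fq}. They obtained infinite families of such examples, in manifolds whose fundamental groups have infinitely many elements of order two. Klug and Miller \cite{km1,km2}, building on Stong \cite{stong}, treated spheres with an immersed dual, where there is one further invariant, with values in a quotient of $H_1(X;\Z_2)$. Neither invariant can detect an infinite family when $\pi_1(X)$ is finite or torsion free, and both vanish when it has odd order. Recently Miller and Stees \cite{ms} used Milnor invariants to find infinitely many non-concordant spheres without duals in the spin of $S^1\times S^2$, and indicated similar examples in spins of aspherical $3$-manifolds. Their spheres are distinguished by quotients of their knot groups, and so are not equivalent.

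Our first theorem finds all the fundamental groups for which Schwartz's phenomenon occurs, and gives an infinite family for each.

\begin{thm1*}
Let $M$ be a closed, connected, oriented, smooth $4$-manifold. Then $M\cs\sss$ contains infinitely many smoothly embedded $2$-spheres that are homotopic and equivalent, but pairwise not topologically concordant, if and only if $\pi_1(M)\neq 1$.
\end{thm1*}

The ``only if'' direction is due to Sunukjian \cite{sunukjian}. The summand $\sss$ cannot be omitted (Remark \ref{s1s3}).

The spheres in Theorem 1 are null-homotopic, so we next ask what happens in other homotopy classes. Let $S$ be a sphere in a compact, oriented $4$-manifold $M$. Its \bit{meridian module} $A(S)$ is the first homology of the complement of all lifts of $S$ to the universal cover. It depends only on the homotopy class of $S$, and it vanishes if $S$ has a dual. Put $M_n=M\cs n(\sss)$, and let $c_n(S)$ be the number of concordance classes of spheres in $M_n$ homotopic to $S$. Let $t$ be the number of elements of order two in $\pi=\pi_1(M)$. Let $\kappa$ be the largest order of $H_1(\pi';\Z_2)$ over subgroups $\pi'\subset\pi$ of index at most two; this is finite since $\pi$ is finitely generated.

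\begin{thm2*}
Regard $A(S)$ as an abelian group.
\begin{enumerate}
\item[(a)] If $A(S)$ is cyclic and $t$ is finite, then $c_n(S)\le 2^t\kappa$ for all $n\ge0$.
\item[(b)] If $\wedge^2A(S)\neq0$, then $c_n(S)\ge 2^n$ for all $n\geq 0$.
\item[(c)] If $A(S)$ has rank at least three, then $M_2$ contains infinitely many equivalent spheres that are homotopic to $S$ and pairwise not topologically concordant.
\end{enumerate}
\end{thm2*}

Part (a) extends both Sunukjian's theorem for spheres and the finiteness theorem of \cite{km2}, and requires no dual of any kind. With Lemma \ref{algebra}, parts (a) and (b) identify the condition that should replace the existence of a dual.

\begin{corollary*}
Suppose that $\pi$ is finite, or more generally that $t$ is finite and either $b_1(M)=0$ or $S\cdot S\ne0$. Then the sequence $c_n(S)$ is bounded if and only if $A(S)$ is cyclic. If $\pi$ has odd order, then $c_n(S)=1$ for all $n$ if and only if $A(S)$ is cyclic.
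\end{corollary*}

We do not settle the case in which $A(S)$ is not finitely generated and $\wedge^2A(S)=0$; see the question ending \S\ref{concordances}.

One might hope to realize the equivalences in Theorem 1 by diffeomorphisms homotopic to the identity. This is impossible, for any sphere in any $4$-manifold.

\begin{thm3*}
Let $X$ be a compact, oriented, smooth $4$-manifold, and let $\phi$ be a diffeomorphism homotopic to the identity through self-maps of $(X,\partial X)$. Then every smoothly embedded sphere $S\subset X$ is smoothly concordant to $\phi(S)$.
\end{thm3*}

Cha \cite{cha} recently proved the corresponding vanishing statement for the Freedman--Quinn invariant. In high dimensions, results of this type belong to the codimension two surgery of Cappell and Shaneson \cite{cs}. When $\pi$ is finite, we show that the equivalences in Theorem 1 cannot even be chosen to act trivially on $\pi_1$ and $\pi_2$ (Remark \ref{torelli}).

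The obstruction used below is an equivariant relative of the Sato--Levine invariant \cite{sato}, and can also be described as the first stage of Dwyer's filtration \cite{dwyer} in a covering space. The diffeomorphisms come from Wall \cite{wall} and from Budney and Gabai \cite{bg}. The concordances are built by ambient surgery, as in Kervaire \cite{kervaire} and Sunukjian \cite{sunukjian}. In Appendix \ref{appendix} we give a negative answer to Question 1 of \cite{schwartz}.

\section{Background}

From now on, $4$-manifolds are smooth, compact, connected and oriented. A \bit{sphere} is an oriented $2$-sphere smoothly embedded in the interior, and homotopies are free. A \bit{concordance} from $S_0$ to $S_1$ is a properly embedded $S^2\times I\subset X\times I$ with ends $S_0\times\{0\}$ and $S_1\times\{1\}$. Our obstructions apply to locally flat concordances and our constructions give smooth ones, so $c_n(S)$ may be read in either category.

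Write $\pi=\pi_1(X)$, let $p:\wt X\to X$ be the universal cover, and identify $\pi_2(X)$ with $H_2(\wt X)$. The equivariant intersection form
\[
\lambda(x,y)=\sum_{g\in\pi}(x\cdot gy)\,g\ \in\ \Z[\pi]
\]
satisfies $\lambda(gx,hy)=g\lambda(x,y)h^{-1}$. Given a sphere $S$, choose a lift $\wt S$ and put $C_S=\wt X-p^{-1}(S)$. The Thom isomorphism identifies $H_i(\wt X,C_S)$ with $H_{i-2}(p^{-1}(S))$, so there is an exact sequence of left $\Z[\pi]$-modules
\begin{equation}\label{sequence}
0\longrightarrow H_2(C_S)\longrightarrow\pi_2(X)\xrightarrow{\ \lambda(\,\cdot\,,\wt S)\ }\Z[\pi]\longrightarrow A(S)\longrightarrow0,
\end{equation}
where $A(S)=H_1(C_S)$. The module $A(S)$ is generated by the meridian $m$ of $\wt S$. It depends only on the homotopy class of $S$, and is unchanged by connected sum with $\sss$.

For any connected space $C$ there is a natural map from $H_2(C)$ to the group homology $H_2(H_1(C))=\wedge^2H_1(C)$. It sends a closed oriented surface with symplectic basis $x_i,y_i$ to $\sum x_i\wedge y_i$. Applied to $C_S$, it gives a $\Z[\pi]$-linear map
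\[
\beta_S:H_2(C_S)\longrightarrow\wedge^2A(S),
\]
where $\pi$ acts diagonally on the target. Let $K(S)$ be the kernel of $\beta_S$, regarded by \eqref{sequence} as a submodule of $\pi_2(X)$. It does not depend on the lift or the orientation of $S$.

\begin{lemma}\label{invariant}
Topologically concordant spheres $S_0,S_1$ satisfy $K(S_0)=K(S_1)$. Consequently, let $T$ be a sphere, let $\phi$ be a diffeomorphism of $X$, and let $\phi_*$ be induced by a lift of $\phi$ to $\wt X$. If some $x\in K(T)$ has $\phi_*^k(x)\notin K(T)$ for all $k>0$, then the spheres $\phi^k(T)$, $k\in\Z$, are pairwise not topologically concordant.
\end{lemma}

\begin{proof}
Let $Y$ be a concordance, and let $C_Y$ be the complement of its preimage in $\wt X\times I$. By the Thom isomorphism, $(\wt X,C_{S_i})\to(\wt X\times I,C_Y)$ is a homology isomorphism. By the five lemma, so is $C_{S_i}\to C_Y$. Hence both $K(S_0)$ and $K(S_1)$ equal the image in $H_2(\wt X\times I)=\pi_2(X)$ of the kernel of $H_2(C_Y)\to\wedge^2H_1(C_Y)$.

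By naturality $K(\phi^k(T))=\phi_*^kK(T)$, so $T$ is not concordant to $\phi^k(T)$ for any $k>0$. A concordance from $\phi^i(T)$ to $\phi^j(T)$ with $i<j$ would give one from $T$ to $\phi^{j-i}(T)$.
\end{proof}

Suppose that $P,Q\subset X$ are disjoint spheres of square zero, joined by an arc. The \bit{barbell map} of Budney and Gabai \cite[\S5]{bg} is a diffeomorphism $\phi$ supported in a regular neighborhood of the spheres and the arc. It acts on $H_2(X)$ by
\[
x\longmapsto x+(x\cdot P)Q-(x\cdot Q)P;
\]
see \cite[\S2]{knt}. The neighborhood is simply connected, so $\phi$ lifts to the product of the barbell maps in all of its lifts. Thus on $\pi_2(X)$,
\begin{equation}\label{barbell}
\phi_*(x)=x+\lambda(x,P)Q-\lambda(x,Q)P,
\end{equation}
where $P$ and $Q$ now denote lifts joined by a lift of the arc. By changing the arc, we can replace $Q$ with $gQ$ for any $g\in\pi$.

The last lemma of this section deduces the Corollary from Theorem 2.

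\begin{lemma}\label{algebra}
Suppose that $\wedge^2A(S)=0$. If $S\cdot S\ne0$ or $b_1(X)=0$, then $A(S)$ is cyclic.
\end{lemma}

\begin{proof}
Put $A=A(S)$. If $m$ has finite order, then $A$ has finite exponent and so is a direct sum of cyclic groups. Their orders are pairwise coprime because $\wedge^2A=0$, so $A$ is cyclic. This covers the case $S\cdot S\ne0$, since $\lambda(\wt S,\wt S)=S\cdot S$ annihilates $m$.

Otherwise $A\otimes\Q\cong\Q$. As $b_1(X)=0$, the group $\pi$ acts on this line by $\pm1$, and so $m$ generates $A$ modulo its torsion subgroup $B$. Thus $A\cong\Z\oplus B$. Then $B$ is a summand of $\wedge^2A$, so $B=0$.
\end{proof}

\section{Main Examples}

Let $a_j$ and $b_j$ be the two factor spheres in the $j$th copy of $\sss$ in $M_n$, with lifts chosen so that $\lambda(a_j,b_j)=1$. Then $\pi_2(M_n)$ is the orthogonal sum of $\pi_2(M)$ and the free module on the $a_j$ and $b_j$. When $n=1$ we drop the subscripts. All of our examples begin by tubing a given sphere to a ``Bing double'' of some of the $a_j$.

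\begin{lemma}\label{bing}
Let $S\subset M$ be a sphere, $g\in\pi$, and $J\subset\{1,\dots,n\}$. Put $\omega=m\wedge gm\in\wedge^2A(S)$. There is a sphere $T\subset M_n$ homotopic to $S$ such that, identifying $A(T)$ with $A(S)$ by \eqref{sequence},
\[
\beta_T(a_j)=0\ \text{ for all }j,\qquad \beta_T(b_j)=\omega\ \text{ for }j\in J,\qquad\beta_T(b_j)=0\ \text{ for }j\notin J.
\]
If $S$ lies in a ball, then $\beta_T$ also vanishes on $\pi_2(M)$.
\end{lemma}

\begin{proof}
Let $U=U_1\sqcup U_2$ be the unlink of two spheres in $S^4$, and let $c\subset S^4-U$ be an embedded circle representing the commutator of the two meridians. Then $c$ bounds a map of a punctured torus $\Sigma$ into $S^4-U$ which takes a symplectic basis to these meridians. By general position, the interior of $\Sigma$ misses $c$.

Every circle in $S^4$ is unknotted, so the exterior of $c$ is a copy of $S^2\times D^2$ containing $U$. After truncating $\Sigma$ and making a homotopy near the boundary, we may regard it as a map into $(S^2\times D^2)-U$ with boundary $\{\pt\}\times S^1$. It generates $H_2(S^2\times D^2,\partial)$ and misses $U$, so each $U_i$ is null-homotopic in $S^2\times D^2$.

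For each $j\in J$, identify a tubular neighborhood of $a_j$ with this $S^2\times D^2$, and tube both components of $U$ to $S$, respecting orientations. Choose the two guiding arcs so that, in the neighborhood of the chosen lift of $a_j$, the component $U_1$ is joined to $\wt S$ and $U_2$ is joined to $g\wt S$. The result is a sphere $T$ homotopic to $S$. By general position, we may keep the tubes away from the finitely many surfaces used in the next paragraph.

A parallel copy of $a_j$ is a sphere missing $T$, as is $b_j$ when $j\notin J$. So $\beta_T$ vanishes on these classes. For $j\in J$, replace the disk in which $b_j$ meets the neighborhood of $a_j$ by $\Sigma$. This gives a torus missing $T$. It lifts to $C_T$, where it represents $b_j$ plus an integer multiple of $a_j$, and its symplectic basis represents $m$ and $gm$. Hence $\beta_T(b_j)=\pm\omega$, and we orient $U_1$ so that the sign is positive.

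Finally, suppose that $S$ lies in a ball. Then $T$ is contained in the union of the $\sss$ summands with a regular neighborhood of a $1$-complex. Every class in $\pi_2(M)$ is represented by a map of $S^2$ that avoids this union, so $\beta_T$ vanishes on it.
\end{proof}

\begin{theorem}\label{main}
If $M$ is closed and $\pi\neq1$, then there are a null-homotopic sphere $T\subset X=M\cs\sss$ and an orientation preserving diffeomorphism $\phi$ of $X$, acting trivially on $H_2(X;\Z)$, such that the spheres $\phi^k(T)$ are pairwise not topologically concordant.
\end{theorem}

\begin{proof}
Choose $g\ne1$ in $\pi$, with $g^2\ne1$ if possible. Apply Lemma \ref{bing} to an unknotted sphere, with $J=\{1\}$. We obtain a null-homotopic sphere $T$ with $A(T)=\Z[\pi]$, for which $\beta_T$ vanishes on $a$ and on $\pi_2(M)$, and $\beta_T(b)=\omega=1\wedge g$. Note that $\wedge^2\Z[\pi]$ is free abelian, with a basis indexed by the two-element subsets of $\pi$.

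\smallskip
\noindent{\bf Case 1:} $g^2\ne1$. Let $\phi$ be the barbell map of two parallel copies of $b$, joined so that $P=b$ and $Q=gb$. It acts trivially on $H_2(X;\Z)$, since $P$ and $Q$ are homologous in $X$. By \eqref{barbell}, it fixes the class $b$ and sends $a$ to $a+(g-g^{-1})b$. Thus $a\in K(T)$, while
\[
\beta_T(\phi_*^ka)=k\,(g\wedge g^2-g^{-1}\wedge1).
\]
This is nonzero for $k>0$, because $\{g,g^2\}\neq\{g^{-1},1\}$. So Lemma \ref{invariant} applies.

\smallskip
\noindent{\bf Case 2:} every element of $\pi$ has square $1$. Then $\pi$ is abelian and finitely generated, hence finite, and $\wt M$ is closed. The deck transformation $g$ preserves orientation and has no fixed points. By the Lefschetz theorem, its trace on the free abelian group $H_2(\wt M)$ is $-2$. We may therefore choose $v\in\pi_2(M)$ with $w=2(v-gv)\ne0$. Then $gw=-w$, and $w$ maps to zero in $H_2(M)$. By Poincar\'e duality there is an $x\in\pi_2(M)$ with $x\cdot w\ne0$ in $\wt M$. The coefficient of $1\wedge g$ in
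\[
\lambda(x,w)\,\omega=\sum_{h\in\pi}(x\cdot hw)\,h\wedge hg
\]
is $x\cdot w-x\cdot gw=2\,x\cdot w$. In particular $\lambda(x,w)\omega\neq0$.

We now use Wall's construction \cite{wall}. View $X$ as the result of surgery on the boundary $c$ of a small disk $D\subset M$, so that $a$ is $D$ capped off and $b$ is a meridian sphere of $c$. There is a loop of maps $S^1\to M$, based at $c$, that sweeps out a $\pi_1$-trivial torus whose lift represents $v-gv$. By general position we may take it to be a loop of embeddings. Extend it to an ambient isotopy, and run this isotopy twice. The final diffeomorphism $\psi$ fixes $c$ and, since $\pi_1SO(3)=\Z_2$, preserves its framing up to homotopy. So we may assume that $\psi$ is the identity near $c$. It then induces a diffeomorphism $\phi$ of $X$.

Lift the isotopy to $\wt M$, starting from the identity. The resulting lift of $\psi$ commutes with $\pi$ and fixes each lift of $c$. Thus $\phi_*$ is a $\Z[\pi]$-linear isometry fixing $b$. The kernel of $\pi_2(M-c)\to\pi_2(M)$ is $\Z[\pi]b$. Since $\psi$ is isotopic to the identity, and $\psi(D)-D$ is homologous in $\wt M$ to the torus swept out by $c$, we have
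\[
\phi_*(x)\equiv x\qquad\text{and}\qquad\phi_*(a)\equiv a+w\pmod{\Z[\pi]b},
\]
after reversing the loop if necessary. The equation $\lambda(\phi_*x,\phi_*a)=0$ now gives $\phi_*(x)=x-\lambda(x,w)b$. So $x\in K(T)$, while
\[
\beta_T(\phi_*^kx)=-k\,\lambda(x,w)\,\omega\neq0\qquad\text{for }k>0,
\]
and Lemma \ref{invariant} applies again.

It remains to examine $H_2(X;\Z)$. There $\phi$ fixes $b$, and changes $a$ and each $y\in H_2(M)$ only by integer multiples of $b$, since $w$ maps to zero. The equations $\phi(a)\cdot\phi(a)=0$ and $\phi(y)\cdot\phi(a)=0$ force these multiples to vanish.
\end{proof}

Theorem 1 follows from Theorem \ref{main} and the fact that homotopic spheres in a simply connected $4$-manifold are concordant. That fact is proved in \cite{sunukjian}, and is also the case $\pi=1$ of Theorem 2(a).

\begin{proof}[Proof of Theorem 2(b) and (c)]
Put $A=A(S)$. As a module, $\wedge^2A$ is generated by the elements $m\wedge gm$ with $g\in\pi$.

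For (b), choose $g$ with $\omega=m\wedge gm\ne0$, and let $T_J\subset M_n$ be given by Lemma \ref{bing}. Then $b_j\in K(T_J)$ if and only if $j\notin J$. By Lemma \ref{invariant}, the $2^n$ spheres $T_J$ are pairwise non-concordant.

For (c), suppose that $\pi$ acted trivially on $\wedge^2(A\otimes\Q)$. Each element of $\pi$ would preserve every plane in $A\otimes\Q$, hence every line, since the dimension is at least three. This is impossible, because the translates of $m$ span. So there are $g,h,h'\in\pi$ such that $(h-h')\omega$ has infinite order, where $\omega=m\wedge gm$.

Let $T\subset M_2$ be given by Lemma \ref{bing} with $J=\{1\}$. Let $\phi_h$ be a barbell map supported away from $S$, with $P=a_2$ and $Q=hb_1$. By \eqref{barbell}, it fixes the class $b_1$ and sends $b_2$ to $b_2+hb_1$. Its action on $H_2(M_2;\Z)$ does not depend on $h$, so $\phi=\phi_h\phi_{h'}^{-1}$ acts trivially there. As $\phi$ fixes $S$, all the spheres $\phi^k(T)$ are homotopic to $S$. Finally $b_2\in K(T)$, while $\beta_T(\phi_*^kb_2)=k(h-h')\omega\ne0$ for $k>0$. Lemma \ref{invariant} completes the proof.
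\end{proof}

\section{Constructing Concordances}\label{concordances}

A \bit{cobordism} from $S_0$ to $S_1$ is a compact, oriented, smooth $3$-manifold $Y$ properly embedded in $X\times I$, with oriented boundary $S_1\times\{1\}-S_0\times\{0\}$. Let $E$ be its exterior, and let $P\subset\partial E$ be its normal circle bundle. When $Y$ is connected, choose a basepoint in $P$, put $G=\pi_1(E)$, and let $\mu\in G$ be the class of a fiber of $P$. The kernel $N$ of the surjection $G\to\pi$ is the normal closure of $\mu$.

Call $Y$ \bit{$\pi_1$-trivial} if each of its loops is null-homotopic in $X\times I$. If $Y$ is connected and $\pi_1$-trivial, then its lifts to $\wt X\times I$ are freely permuted by $\pi$, and the argument giving \eqref{sequence} shows that inclusion induces an isomorphism
\begin{equation}\label{h1}
A(S_0)\xrightarrow{\ \cong\ }H_1(N).
\end{equation}

An arc in $E$ with ends on $P$ can be thickened to a $1$-handle $I\times D^3$ attached to $Y$ compatibly with its orientation. We call surgery along this handle \bit{tubing}. By van Kampen's theorem, tubing adds a single relation to $\pi_1(E)$, which equates the meridians at the two ends of the arc.

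The first lemma adapts the surgery step of \cite{kervaire,sunukjian}.

\begin{lemma}\label{surgery}
Let $Y$ be a connected cobordism from $S_0$ to $S_1$. If the image of $\pi_1(P)$ in $G$ is generated by $\mu$, then $S_0$ and $S_1$ are smoothly concordant.
\end{lemma}

\begin{proof}
Let $F(Y)$ and $F(E)$ be the oriented frame bundles. Regard a point of $P$ as a unit normal vector $v$ to $Y$, and let $v^\perp$ be its rotation through a right angle in the oriented normal plane. Let $\widehat P$ be the space of tuples $(e_1,e_2,e_3,v)$, where $(e_1,e_2,e_3)\in F(Y)$ is a frame at the foot of $v$. This space maps to $F(Y)$ by forgetting $v$. It maps to $F(E)$ by placing the frame $(e_1,e_2,e_3,v,v^\perp)$ at the point $v\in P$. Let $L\subset\pi_1F(Y)$ be the image of the kernel of $\pi_1\widehat P\to\pi_1F(E)$.

The subgroup $L$ surjects onto $\pi_1(Y)$. Indeed, any loop in $Y$ lifts to $P$, and by hypothesis the lift becomes null-homotopic in $E$ after multiplication by a power of the fiber. Lift it further to $\widehat P$. After multiplying if necessary by the generator $z$ of $\pi_1SO(3)$, we get a loop that is null-homotopic in $F(E)$.

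Since $Y$ is parallelizable, $\pi_1F(Y)=\pi_1(Y)\times\langle z\rangle$. So $L$ is either the whole group or a subgroup of index two not containing $z$. In both cases there is a spin structure on $Y$, viewed as a homomorphism $s:\pi_1F(Y)\to\Z_2$ with $s(z)=1$, such that $\ker s\subset L$.

Every closed spin $3$-manifold bounds a spin $4$-manifold made of a $0$-handle and $2$-handles \cite{kaplan}. Apply this to $Y$ with its two boundary spheres capped off, and turn the handles upside down. We obtain a framed link in $Y$ such that $s$ extends over the corresponding $2$-handles, and surgery on the link gives $S^2\times I$. It suffices to embed these handles in $X\times I$.

Let $k$ be a component of the link, with unit tangent $\dot k$ and framing $(f_1,f_2)$. Because $s$ extends over the handle, it takes the value $1$ on the loop of frames $(\dot k,f_1,f_2)$. This loop therefore lies in $L$ once a full twist is added. So there is a unit normal field $v$ along $k$ with the following property: the pushoff of $k$ along $v$ bounds a disk $D$ in $E$, over which the frame $(\dot k,f_1,f_2,v,v^\perp)$ extends once a full twist is added. Extend $D$ radially to $k$. By general position in dimension five, the disks for the various components are disjointly embedded, with interiors disjoint from $Y$.

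Along $\partial D$, the pair $(\dot k,v)$ differs from a trivialization of $TD$ by exactly one twist. Hence $(f_1,f_2,v^\perp)$ extends to a framing of the normal bundle of $D$. Thickening $D$ in the first two normal directions gives an embedded $2$-handle attached to $Y$ along $k$ with the required framing. Surgery along all these handles turns $Y$ into a concordance.
\end{proof}

\begin{lemma}\label{quotient}
Let $Y$ be a connected cobordism from $S_0$ to $S_1$, and let $\rho:G\to\Gamma$ be a surjection onto a finitely presented group, with $\ker\rho\subset N$. Suppose that
\begin{enumerate}
\item the image of $\pi_1(P)$ in $\Gamma$ is generated by $\rho(\mu)$, and
\item the map $N\to\rho(N)$ induces an isomorphism on $H_1$ and a surjection on $H_2$.
\end{enumerate}
Then $S_0$ and $S_1$ are smoothly concordant.
\end{lemma}

\begin{proof}
Put $R=\ker\rho$. Stallings' exact sequence \cite{stallings}
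\[
H_2(N)\to H_2(\rho(N))\to R/[N,R]\to H_1(N)\to H_1(\rho(N))\to0
\]
shows that $R=[N,R]$. Since $N$ is generated by the conjugates of $\mu$ and $R$ is normal in $G$, it follows that $R$ is the normal closure of the commutators $[\mu,r]$ with $r\in R$. Since $G$ is finitely generated and $\Gamma$ is finitely presented, finitely many of these commutators $[\mu,r_j]$ suffice.

Tube $Y$ along disjoint arcs that begin and end near the basepoint and represent the $r_j$. The exterior of the new cobordism has fundamental group $G/R=\Gamma$. The fundamental group of its circle bundle is generated by the old loops, together with one loop along each tube. The loop along the $j$th tube maps to $\rho(r_j)=1$, up to powers of $\rho(\mu)$. So Lemma \ref{surgery} applies.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $H:X\times I\to X$ be a homotopy from the identity to $\phi^{-1}$ that preserves $\partial X$ and is transverse to $S$. Then $Y=H^{-1}(S)$ is a cobordism from $S$ to $\phi(S)$. We may assume that $H$ is a bundle map near $Y$ and carries $E$ into the exterior $E_0$ of $S$. It then carries $P$ into the circle bundle $P_0$ of $S$, whose fundamental group is generated by its fiber $\mu_0$. As $H$ retracts $E$ onto $E_0\times\{0\}$, it induces a split surjection $\rho:\pi_1(E)\to\Gamma=\pi_1(E_0)$.

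Suppose that $Y$ is disconnected. Join the component of $P$ containing $P_0\times\{0\}$ to each other component by an arc in $E$. Since $\rho$ is onto, we can choose these arcs so that their images under $H$ are homotopic rel endpoints into $P_0$. Tube along them. Each new relation equates two meridians that $\rho$ sends to $\mu_0$, so $\rho$ descends to the new exterior, and it is still split.

Thus we may assume that $Y$ is connected, and that $\pi_1(P)$ has image $\langle\mu_0\rangle$ in $\Gamma$. Since $H$ is homotopic to the projection rel $X\times\{0\}$, the map $\rho$ commutes with the maps to $\pi$. It follows that $\ker\rho\subset N$, that $Y$ is $\pi_1$-trivial, and that $N\to\rho(N)=\pi_1(C_S)$ is split by the inclusion. The splitting gives surjectivity on $H_2$, and together with \eqref{h1} it gives an isomorphism on $H_1$. Now apply Lemma \ref{quotient}.
\end{proof}

\begin{remark}\label{s1s3}
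The manifold $S^1\times S^3$ has only finitely many homotopy classes of self-equivalences, since the actions on $\pi_1$ and $\pi_3$ determine a self-map up to an element of $\pi_4(S^3)=\Z_2$. By Theorem 3, any family of equivalent spheres in $S^1\times S^3$ meets only finitely many concordance classes. So Theorem 1 is false without the stabilization.
\end{remark}

We turn to Theorem 2(a). The next lemma reduces it to a problem in homotopy theory.

\begin{lemma}\label{cyclic}
If $A(S_0)$ is cyclic and there is a $\pi_1$-trivial cobordism from $S_0$ to $S_1$, then $S_0$ and $S_1$ are smoothly concordant.
\end{lemma}

\begin{proof}
Tube the components together to get a connected $\pi_1$-trivial cobordism. Let $\rho$ be the projection from $G$ to $\Gamma=G/[N,N]$. By \eqref{h1}, the group $\rho(N)\cong A(S_0)$ is cyclic. Hence $H_2(\rho(N))=0$, and $\Gamma$ is finitely presented, being an extension of $\pi$ by a cyclic group. Every subgroup of a cyclic group is invariant under automorphisms, so the module generator $\rho(\mu)$ generates $\rho(N)$ as a group. As $\pi_1(P)$ maps into $N$, Lemma \ref{quotient} applies.
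\end{proof}

Let $V$ be a simply connected CW complex on which $\pi$ acts. We consider equivariant maps $f:\wt X\to V$ with a fixed restriction to $\partial\wt X$, up to equivariant homotopy rel boundary. Write $[\ ,\ ]$ for the Whitehead product and $\eta$ for the Hopf map or its suspension. Let $Q_f$ be the quotient of the coinvariants $H_0(\pi;\pi_4V)$ by the elements
\begin{equation}\label{relation}
[f_*x,y]+w_2(x)\,y\eta,\qquad x\in\pi_2(X),\ y\in\pi_3V,
\end{equation}
where $w_2(x)$ is the value of $w_2(X)$ on $x$. Note that $y\mapsto y\eta$ is a homomorphism and that $2(y\eta)=0$.

\begin{lemma}\label{count}
The maps that are homotopic to $f$ over the $2$-skeleton of $X$ fall into at most $|H_1(\pi;\pi_3V)|\cdot|Q_f|$ homotopy classes.
\end{lemma}

\begin{proof}
Equivariant maps are sections of the bundle $\wt X\times_\pi V\to X$, so obstruction theory applies. The group $H^4(X,\partial X;\pi_4V)\cong H_0(\pi;\pi_4V)$ acts on homotopy classes by altering a section on a $4$-ball. The classes under consideration form a union of orbits, and the number of these orbits is at most the order of $H^3(X,\partial X;\pi_3V)\cong H_1(\pi;\pi_3V)$. All these maps agree with $f$ on $\pi_2$. So it is enough to show that the elements \eqref{relation} fix the class of an arbitrary map $f$.

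Represent $x$ by an embedded sphere in the interior of $X\times I$. Its tubular neighborhood $Z$ is a $D^3$-bundle over $S^2$, and is built from $\partial Z$ by attaching a fiber $e^3$ and a $5$-cell. Trivialize the bundle of sections over $Z$ by choosing a lift of $Z$. Up to homotopy, the constant homotopy of $f$ restricts on $Z$ to the projection $Z\to S^2$ followed by $f_*x$. Alter it on $e^3$ by adding $y$. On $\partial Z\cup e^3$, the altered map is the composite
\[
\partial Z\cup e^3\xrightarrow{\ q\ }S^2\vee S^3\xrightarrow{\ (f_*x,\,y)\ }V,
\]
where $q$ pinches a $3$-sphere off $e^3$ and projects the rest to $S^2$. The altered homotopy extends over the complement of a ball in the $5$-cell, and its value on the boundary of that ball is an element of $\pi_4V$ fixing the class of $f$. This element is $(f_*x,y)\circ\theta$, where
\[
\theta\in\pi_4(S^2\vee S^3)=\pi_4(S^2)\oplus\pi_4(S^3)\oplus\Z\,[\iota_2,\iota_3]
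\]
is the composite of $q$ with the attaching map of the $5$-cell.

The first component of $\theta$ vanishes, since the projection to $S^2$ extends over $Z$. The second is the attaching map of the top cell in the Thom space $Z/\partial Z$, which is $w_2(x)\eta$. The third is read off from the cup product $H^2(Z)\otimes H^3(Z,\partial Z)\to H^5(Z,\partial Z)$, and is $\pm1$ by the Thom isomorphism. Replacing $y$ by $-y$ if necessary gives \eqref{relation}.
\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Put $X=M_n$ and $A=A(S)$. Let $V$ be the wedge of copies of $\CP^\infty=MSO(2)$ indexed by $\pi$, with $\pi$ permuting the copies by left multiplication. Then $\pi_2V=\Z[\pi]$.

For each sphere $T$ homotopic to $S$, choose a lift $\wt T$ homotopic to $\wt S$. The Pontryagin--Thom construction gives an equivariant map $f_T:\wt X\to V$, which sends a tubular neighborhood of $g\wt T$ to the copy indexed by $g$, and everything else to the wedge point. Its primary class in $H^2(X,\partial X;\Z[\pi])$ is Poincar\'e dual to $\wt S$. Hence all the maps $f_T$ are homotopic to $f=f_S$ over the $2$-skeleton, and $f_*=\lambda(\,\cdot\,,\wt S)$ on $\pi_2$.

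Suppose that $f_T$ and $f_{T'}$ are homotopic. Let $O\subset\wt X\times I$ be the open set that the homotopy sends into the copy of $\CP^\infty$ indexed by $1$, minus the wedge point. The translates of $O$ are disjoint, so $O$ projects injectively to $X\times I$. Identifying all the copies gives a map $X\times I\to MSO(2)$. Perturb it slightly, rel boundary, to be transverse to the zero section. The preimage of the zero section is then a cobordism from $T$ to $T'$ that lies in the image of $O$, and so is $\pi_1$-trivial. By Lemma \ref{cyclic}, the spheres $T$ and $T'$ are concordant. Lemma \ref{count} therefore gives
\[
c_n(S)\le|H_1(\pi;\pi_3V)|\cdot|Q_f|.
\]

The complex $V$ is built from $\bigvee_\pi S^2$ by attaching $4$-cells along the classes $g\eta$, for $g\in\pi$, and then cells of dimension at least six. By Hilton's theorem \cite{hilton}, the group $\pi_3(\bigvee S^2)$ is free abelian on the $g\eta$ and the products $[g,h]=[h,g]$ with $g\ne h$. So $\pi_3V$ is free abelian on these products, and $[g,g]=2g\eta=0$ in $\pi_3V$. Since the attaching classes of the $4$-cells are independent, $\pi_4(\bigvee S^2)\to\pi_4V$ is onto. By Hilton's theorem again, $\pi_4V$ is generated by the elements $[k,[g,h]]$ and $[g,h]\eta$ with $g,h,k\in\pi$. Finally, the Barcus--Barratt formula \cite{bb} reads $[g\eta,h]=[g,h]\eta\pm[g,[g,h]]$. As $g\eta=0$ in $V$, we get
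\begin{equation}\label{bbformula}
[g,[g,h]]=[g,h]\eta.
\end{equation}

\smallskip
\noindent{\bf Claim 1:} $H_1(\pi;\pi_3V)$ has order $2^t$.

\smallskip
The module $\pi_3V$ is the permutation module on the two-element subsets of $\pi$. Every orbit contains some $\{1,g\}$, with $g$ determined up to inversion. The stabilizer of this subset is $\{1,g\}\cong\Z_2$ if $g^2=1$, and is trivial otherwise. The claim follows from Shapiro's lemma.

\smallskip
\noindent{\bf Claim 2:} $Q_f$ is a quotient of $H_1(\pi';\Z_2)$ for some $\pi'\subset\pi$ of index at most two.

\smallskip
Let $\epsilon$ generate a trivial module $\Z_2$, and let $\widehat A$ be the quotient of $\Z[\pi]\oplus\Z_2$ by the elements $f_*x+w_2(x)\epsilon$ with $x\in\pi_2(X)$. By \eqref{sequence}, we have $\widehat A/\langle\epsilon\rangle=A$. As noted in the proof of Lemma \ref{cyclic}, the cyclic group $A$ is generated by $m$, and hence by each $gm$. So for each $g\in\pi$, the group $\widehat A$ is generated by $\epsilon$ and $g$. By \eqref{relation}, there is a $\pi$-invariant bilinear pairing
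\[
\widehat A\times\pi_3V\to Q_f,\qquad\langle r,y\rangle=[r,y]\ \text{ for }r\in\Z[\pi],\qquad\langle\epsilon,y\rangle=y\eta,
\]
whose values generate $Q_f$.

Let $u(g,h)$ be the class of $[g,h]\eta$ in $Q_f$. By \eqref{bbformula}, the homomorphism $\langle\,\cdot\,,[g,h]\rangle$ sends each of $\epsilon$, $g$ and $h$ to $u(g,h)$. Its image is therefore $\{0,u(g,h)\}$. Thus $Q_f$ is a $\Z_2$-vector space spanned by the $u(g,h)$, and we may assume that one of these is nonzero.

Call a homomorphism $\sigma:\widehat A\to\Z_2$ with $\sigma(\epsilon)=1$ a \emph{splitting}. There are at most two splittings, since any two differ by a homomorphism $A\to\Z_2$. For each $g$, at most one splitting has $\sigma(g)=1$. Whenever $u(g,h)\neq0$, the map $\langle\,\cdot\,,[g,h]\rangle$ is a splitting that equals $1$ on both $g$ and $h$. Translating, we find that for every $g$ there is exactly one splitting $\sigma_g$ with $\sigma_g(g)=1$, namely $\sigma_g=\sigma_1\circ g^{-1}$. Let $\pi'$ be the stabilizer of $\sigma_1$. It has index at most two.

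If $u(g,h)\ne0$, then $\sigma_g=\sigma_h$, and so $g^{-1}h\in\pi'$. Since $u(g,h)=u(1,g^{-1}h)$, the elements $u(1,g)$ with $g\in\pi'$ span $Q_f$. For $g,h,k\in\pi'$ we have $\sigma_g=\sigma_k$, and hence $\langle k,[g,h]\rangle=u(g,h)$. The Jacobi identity then becomes
\[
u(g,h)+u(h,k)+u(k,g)=0.
\]
Applied to the triple $1,g,gh$, it gives $u(1,gh)=u(1,g)+u(1,h)$. So $g\mapsto u(1,g)$ is a homomorphism from $\pi'$ onto $Q_f$. This proves Claim 2, and the two claims give $c_n(S)\le2^t\kappa$.
\end{proof}

\begin{remark}
If $A(S)$ has odd order, then there is at most one splitting, and the bound improves to $2^t|H_1(M;\Z_2)|$. In particular this holds when $A(S)=0$. Klug and Miller \cite{km2} proved that bound for spheres with an immersed dual, under an extra hypothesis on $\pi_3$ in the spherically characteristic case.

Theorem 2(a) also applies to spheres that are far from having a dual. If $g_1,\dots,g_n$ generate $\pi$, then tubing together parallel copies of the $a_j$ gives a null-homologous sphere $S\subset M_n$ in the class $\sum(g_j^{-1}-1)a_j$. By \eqref{sequence}, it has $A(S)=\Z$.
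\end{remark}

\begin{remark}\label{torelli}
Let $X$ be closed, with $\pi$ finite and nontrivial. The diffeomorphisms acting trivially on $\pi_1$ and $\pi_2$ fall into finitely many homotopy classes. To see this, regard their lifts as equivariant maps $f$ into $V=\wt X$. Their primary classes lie in one coset of the kernel $H^2(\pi;\pi_2X)$ of $H^2(X;\pi_2X)\to\operatorname{Hom}(\pi_2X,\pi_2X)$. This kernel is finite, as is $H_1(\pi;\pi_3V)$. The intersection form of $\wt X$ is nonzero by the Lefschetz theorem. So, as in the proof above, $\pi_4V$ is generated by triple Whitehead products and elements of order two, and $Q_f$ is finite. Now apply Lemma \ref{count}.

By Theorem 3, these diffeomorphisms move a given sphere into only finitely many concordance classes. The nontrivial action on $\pi_2$ in Theorem \ref{main} is therefore unavoidable for finite $\pi$.
\end{remark}

A finitely generated abelian group $A$ with $\wedge^2A=0$ is cyclic. So when $t$ is finite, Theorem 2 decides whether $c_n(S)$ is bounded in all cases but the following one. By Lemma \ref{algebra}, it can occur only when $b_1(M)>0$ and $S\cdot S=0$.

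\smallskip
\noindent{\bf Question.} Suppose that $t$ is finite and $\wedge^2A(S)=0$, but that $A(S)$ is not finitely generated, as for $A(S)=\Z[1/2]$. Is $c_n(S)$ bounded?

\appendix
\section{More on crossed cycles}\label{appendix}

The track $S^2\times I\to X\times I$ of a generic regular homotopy between embedded spheres has a finite collection of double circles. Following \cite{schwartz}, a \bit{crossed cycle} is a connected preimage of one of these circles, and it corresponds to the element of $\pi_1(X)$ that the circle represents. A double circle with disconnected preimage is null-homotopic in $X\times I$.

Question 1 of \cite{schwartz} asks whether, for every sphere $S$ and every nonzero choice of parities for the elements of order two, there is a regular homotopy from $S$ to a non-isotopic embedded sphere whose crossed cycles have those parities. When $S$ has a dual, all parities are realized by regular homotopies \cite{st}. In general they need not be.

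\begin{theorem}
Let $X$ be a closed $4$-manifold with $\pi_1(X)=\Z_2$ that is not spin but has a spin universal cover, such as an Enriques surface. Then every generic regular homotopy between null-homotopic embedded spheres in $X$ has an even number of crossed cycles corresponding to the generator of $\pi_1(X)$.
\end{theorem}

\begin{proof}
Let $\tau$ be the deck transformation and let $\alpha$ generate $H^1(X;\Z_2)$. The hypotheses and the Gysin sequence give $w_2(X)=\alpha^2$. Lift the track of the homotopy to $H:S^2\times I\to\wt X\times I$, with ends $\wt S_0$ and $\wt S_1$. The transverse intersection $L$ of $H$ with $\tau H$ is a closed $1$-manifold on which $\tau$ acts freely. The crossed cycles to be counted correspond to the $\tau$-invariant components of $L$. The other components come in pairs, so we must show that $L$ has an even number of components.

Since $\wt S_i$ is null-homologous and $H^1(S^2)=0$, it bounds an embedded oriented $3$-manifold $B_i\subset\wt X$ disjoint from $\tau\wt S_i$. Make $B_i$ transverse to $\tau B_i$. Then
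\[
F_i=(B_i\cap\tau B_i)/\tau
\]
is a closed surface embedded in $X$; its double cover is the surface used to define the Sato--Levine invariant \cite{sato}. The involution exchanges the normal vectors of $B_i$ and $\tau B_i$. So the normal bundle $\nu$ of $F_i$ is the sum of a trivial line bundle and a line bundle with $w_1=\alpha$. As $X$ is orientable, $w_1(F_i)=\alpha|_{F_i}$. Modulo two,
\begin{equation}\label{euler}
\chi(F_i)=\alpha^2[F_i]=w_2(X)[F_i]=F_i\cdot F_i=w_2(\nu)[F_i]=0.
\end{equation}

The oriented bordism group $\Omega_3(\wt X)=H_3(\wt X)$ vanishes. Thus $B_0\cup H\cup B_1$ extends to a map $\zeta:Z\to\wt X\times I$ of a compact oriented $4$-manifold with corners. We take $\zeta$ to be a product near $B_0$ and $B_1$, and to send no other points to the ends of $\wt X\times I$. Since $\tau$ is free, for generic $\zeta$ the set
\[
\{(z,z')\in Z\times Z:\ \zeta(z)=\tau\zeta(z')\}
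\]
is a compact $3$-manifold with corners, on which exchanging $z$ and $z'$ is a free involution.

Let $R$ be the part of its boundary where $z\in S^2\times I$. This is a compact orientable surface. Its boundary is $L$, because $\wt S_i$ misses $\tau B_i$. The quotient $3$-manifold has boundary $F_0\sqcup F_1\sqcup R'$, where $R'$ is obtained from $R$ by identifying points of $L$ under $\tau$. A closed surface that bounds has even Euler characteristic, so \eqref{euler} shows that $\chi(R)=\chi(R')$ is even. Since $R$ is orientable, it has an even number of boundary components, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} W.~D. Barcus and M.~G. Barratt, \emph{On the homotopy classification of the extensions of a fixed map}, Trans. Amer. Math. Soc. \textbf{88} (1958), 57--74.

\bibitem{bg} R. Budney and D. Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

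\bibitem{cs} S.~E. Cappell and J.~L. Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. \textbf{99} (1974), 277--348.

\bibitem{cha} J.~C. Cha, \emph{Topological mapping class groups of non-simply connected $4$-manifolds}, arXiv:2610.26400.

\bibitem{dwyer} W.~G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem{fq} M.~H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem{gabai} D. Gabai, \emph{The $4$-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem{hilton} P.~J. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{kaplan} S.~J. Kaplan, \emph{Constructing framed $4$-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979), 237--263.

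\bibitem{kervaire} M.~A. Kervaire, \emph{Les n{\oe}uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem{knt} S. Kim, G. Nahm and A. Tatsuoka, \emph{Knotting and linking in $4$ and $5$ dimensions from barbell diffeomorphisms}, arXiv:2603.20130.

\bibitem{km1} M.~R. Klug and M. Miller, \emph{Concordance of surfaces in $4$-manifolds and the Freedman--Quinn invariant}, J. Topol. \textbf{14} (2021), 560--586.

\bibitem{km2} M.~R. Klug and M. Miller, \emph{Concordance of spheres in $4$-manifolds with an immersed dual sphere}, arXiv:2211.07177.

\bibitem{ms} M. Miller and R. Stees, \emph{Non-concordant $2$-links in simply-connected $4$-manifolds}, arXiv:2610.38979.

\bibitem{sato} N. Sato, \emph{Cobordisms of semi-boundary links}, Topology Appl. \textbf{18} (1984), 225--234.

\bibitem{st} R. Schneiderman and P. Teichner, \emph{Homotopy versus isotopy: spheres with duals in $4$-manifolds}, Duke Math. J. \textbf{171} (2022), 273--325.

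\bibitem{schwartz} H.~R. Schwartz, \emph{Equivalent non-isotopic spheres in $4$-manifolds}, J. Topol. \textbf{12} (2019), 1396--1412; arXiv:1806.07541.

\bibitem{stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{stong} R. Stong, \emph{Uniqueness of $\pi_1$-negligible embeddings in $4$-manifolds: a correction to Theorem 10.5 of Freedman and Quinn}, Topology \textbf{32} (1993), 677--699.

\bibitem{sunukjian} N.~S. Sunukjian, \emph{Surfaces in $4$-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015), no.~17, 7950--7978.

\bibitem{wall} C.~T.~C. Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
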